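# Single vanishing arcs for all plane curve singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae, Cho, Choa, Jeong and Portilla Cuadrado realized the distinguished collection of an A'Campo divide as the variation of a homologically exceptional collection of arcsets, whose sizes grow with the depth of the divide. We prove that, after a change of vanishing paths, single arcs suffice in every depth, and that the exceptionality conditions hold as actual disjointness. We also extend their criterion for vanishing arcs to every isolated plane curve singularity. Finally, we disprove their conjecture on exceptional collections, and prove a corrected version for the simple and $T_{2,q,r}$ singularities.

## 1. Introduction

Let $f$ be an isolated plane curve singularity with Milnor number $\mu$. Let $\Sigma$ be its Milnor fibre, of genus $g$, and let $\varphi$ be the geometric monodromy, which fixes $\partial\Sigma$ pointwise. Arcs are oriented and properly embedded. An arc is *essential* if it does not cut off a disc. We write $\bullet$ for algebraic intersection and $i(\cdot,\cdot)$ for the minimal number of interior intersections, with endpoints fixed.

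The *geometric variation* of an arc $a$ is the loop $\operatorname{Var}(a)=\varphi(a)*\bar a$. An *arcset* is a finite set of disjoint arcs. Its variation is the oriented smoothing of the variations of its members. Following [BCCJP], a *topological exceptional collection* is a sequence $(K_1,\dots,K_\mu)$ of disjoint arcsets whose variations are geometric vanishing cycles and which satisfy
$$\varphi(K_j)\bullet K_i=0\quad(i<j),\qquad K_i\bullet\operatorname{Var}(K_i)=-1 .$$

### Previous results

The best results known to us are the following.

1. If $f$ has a divide of depth zero, A'Campo's distinguished collection is the variation of an exceptional collection of single arcs (Bae–Cho–Choa–Jeong [BCCJ]).
2. For any divide, it is the variation of a topological exceptional collection [BCCJP, Theorem 7.7]. A vanishing cycle of depth $d$ is given an arcset of $d+1$ arcs.
3. If $g\ge5$ and $f$ is not of type $A_n$ or $D_n$, the arcs whose variation is a geometric vanishing cycle are characterized by $i(a,\varphi(a))=0$ [BCCJP, Theorem 5.1]. This rests on Portilla Cuadrado–Salter [PS]. The remaining cases are left open in [BCCJP, Remark 5.2]. For simple singularities, Cho–Jeong–Kim [CJK] prove a counterpart for homology classes.

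Conjecture 7.6 of [BCCJP] asserts that the ordered collection of variations of any topological exceptional collection is distinguished.

### New results

Call a sequence $(K_1,\dots,K_\mu)$ of disjoint essential **single arcs** a *strict exceptional collection* if, for one representative of $\varphi$,
$$\varphi(K_j)\cap K_i=\varnothing\quad(i<j),\qquad \varphi(K_i)\cap K_i=\partial K_i .$$

**Theorem A.** *Every isolated plane curve singularity has a strict exceptional collection whose variations form a distinguished collection of vanishing cycles. Given a divide of any depth, this distinguished collection can be chosen to come from A'Campo's by a change of vanishing paths.*

The change of paths cannot be avoided (Proposition 3.4).

Say that $f$ is *of hereditary type* if it is simple or of type $T_{2,q,r}$. The latter means that $f+z^2$ is equivalent to $z^2+x^q+y^r+\lambda xyz$ with $1/q+1/r\le1/2$.

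**Theorem B.** *Let $f$ be any isolated plane curve singularity and $a$ an essential arc. The following are equivalent.*

* (a) $i(a,\varphi(a))=0$.
* (b) *For some representative of $\varphi$, the loop $\operatorname{Var}(a)$ is embedded and is a geometric vanishing cycle.*
* (c) *$\operatorname{Var}(a)$ is freely homotopic to a simple closed curve, and $a\bullet\operatorname{Var}(a)=-1$.*

*If $f$ is of hereditary type, they are also equivalent to:*

* (d) *$\operatorname{Var}(a)$ is freely homotopic to a member of a distinguished collection.*

All singularities excluded in [BCCJP, Theorem 5.1] are of hereditary type. Theorem B shows that every strict exceptional collection is a topological exceptional collection. The numerical condition in (c) is needed: Example 5.2 shows that the "only if" part of [BCCJP, Theorem 5.1] fails if it is read up to free homotopy.

Write $\tau_c$ for the right Dehn twist about $c$.

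**Theorem C.**

1. *Conjecture 7.6 of [BCCJP] is false for $y^3+x^{13}$.*
2. *For every $f$, the variations $V_i$ of a strict exceptional collection satisfy $\varphi=\tau_{V_1}\cdots\tau_{V_\mu}$.*
3. *If $f$ is of hereditary type, the variations of every strict exceptional collection form a distinguished collection.*

We do not decide whether (3) holds for all $f$, nor whether every distinguished collection is the variation of a collection of arcsets.

### Standard facts

We use the following from [AGV]. A distinguished collection $(V_1,\dots,V_\mu)$ is a basis of $H_1(\Sigma)$ with connected Dynkin diagram, and $\varphi=\tau_{V_1}\cdots\tau_{V_\mu}$. Changes of vanishing paths act by the *Hurwitz moves*
$$(u,v)\mapsto(\tau_uv,\,u),\qquad (u,v)\mapsto(v,\,\tau_v^{-1}u)$$
on adjacent entries. In particular, adjacent disjoint curves may be exchanged. Twists about geometric vanishing cycles preserve the set of geometric vanishing cycles.

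## 2. Clean arcs and strict collections

Call an essential arc $a$ *clean* if $i(a,\varphi(a))=0$.

**Lemma 2.1.**

1. *If $a$ is essential, then $\varphi(a)$ is not isotopic to $a$. In minimal position it leaves each endpoint to the right of $a$.*
2. *If $a$ is clean, then $\operatorname{Var}(a)$ is isotopic to a simple closed curve $c$ meeting $a$ once, with $a\bullet c=-1$ and $\varphi(a)\simeq\tau_c(a)$.*
3. *Suppose a simple closed curve $c$ meets an arc $a$ once, transversely. Then $\tau_c$ has a representative, supported near $a\cup c$, for which $\tau_c(a)\cap a=\partial a$ and $\tau_c(a)\cup a$ is isotopic to $c$.*

*Proof.* (1) Isotopy classes of arcs with a given initial point are totally ordered from left to right. A right twist moves an arc weakly to the right [HKM], and strictly unless the arc can be made disjoint from the twisting curve. So either (1) holds, or $a$ can be made disjoint from a distinguished collection. In the second case $a$ separates $\Sigma$. Since the Dynkin diagram is connected, a basis of $H_1(\Sigma)$ lies on one side, so the other side is a disc.

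(2) By (1), $\varphi(a)$ starts on the right of the oriented arc $a$ and ends on its left. Push the embedded loop $\varphi(a)*\bar a$ into the interior, with $\bar a$ pushed to the right of $a$. The resulting curve $c$ crosses $a$ once, from left to right. Twisting $a$ about $c$ replaces it by the other half of the loop.

(3) This is the same picture read backwards. The arc $\tau_c(a)$ follows $a$ on its right, goes once around $c$, and then follows $a$ on its left. ∎

The configurations in part (1) of the next proposition are those of Rudolph's *baskets* of Hopf bands [R].

**Proposition 2.2.**

1. *Let $(W_1,\dots,W_\mu)$ be distinguished, and let $a_1,\dots,a_\mu$ be disjoint arcs, transverse to the $W_j$, with $|a_i\cap W_j|=\delta_{ij}$. Then $(a_\mu,\dots,a_1)$ is a strict exceptional collection. Its variations are Hurwitz equivalent to $(W_1,\dots,W_\mu)$.*
2. *A strict exceptional collection $(K_i)$ cuts $\Sigma$ into a disc, and its variations $V_i$ satisfy $\varphi=\tau_{V_1}\cdots\tau_{V_\mu}$.*

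*Proof.* (1) Choose a representative $\tau_i$ of $\tau_{W_i}$ as in Lemma 2.1(3), with support disjoint from all $a_j$, $j\ne i$. Put $P_i=\tau_1\cdots\tau_i$ and represent $\varphi$ by $P_\mu$. Then $\varphi(a_i)=P_{i-1}\tau_i(a_i)$, and $P_{i-1}$ fixes $a_j$ pointwise for $j\ge i$. Hence $\varphi(a_i)$ misses $a_j$ for $j>i$ and meets $a_i$ only at its ends. Moreover
$$\operatorname{Var}(a_i)=P_{i-1}\big(\tau_i(a_i)\cup a_i\big)\simeq P_{i-1}(W_i).$$
Moving $W_\mu$ to the first place by Hurwitz moves, then $W_{\mu-1}$ to the second, and so on, gives $(P_{\mu-1}W_\mu,\dots,P_1W_2,W_1)$.

(2) The curve $V_i$ misses $K_j$ for $j<i$ and misses $\varphi(K_j)$ for $j>i$. By Lemma 2.1(2), $\tau_{V_j}(K_j)\simeq\varphi(K_j)$. Therefore
$$\tau_{V_{i+1}}\cdots\tau_{V_\mu}(K_j)\simeq\begin{cases}K_j& j\le i,\\ \varphi(K_j)& j>i.\end{cases}\tag{2.1}$$
The matrix $(K_j\bullet V_i)$ is triangular with diagonal $-1$. So the $\mu$ arcs are homologically independent, and they cut $\Sigma$ into a disc. By (2.1) with $i=0$, the two mapping classes agree on these arcs. They are equal by the Alexander method [FM, §2.3]. ∎

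This proves Theorem C(2).

## 3. Proof of Theorem A

Every plane curve singularity is joined by an equisingular family to a totally real one, and the latter has a divide [A, AGV]. Such a family identifies Milnor fibres, monodromies and distinguished collections. We may therefore fix a real deformation $F$ with divide $P$, a union of immersed intervals in a disc $D$.

We will apply Hurwitz moves to A'Campo's collection until Proposition 2.2(1) applies.

### 3.1. Corner arcs

We recall A'Campo's model ([A]; see also [BCCJP, §8]) in coordinates, because one sign matters.

The complex curve $F^{-1}(0)$ is a union of immersed discs. Their real diameters map onto $P$, and their only singularities are the nodes of $P$. Take $\Sigma=F^{-1}(-i\eta)$ with $\eta>0$ small, and take vanishing paths in the lower half-plane. Then $\Sigma$ is obtained from the discs by replacing each node with a neck. A'Campo's collection consists of three groups, in this order:

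* a curve $V_R$ for each bounded region $R$ on which $F<0$;
* the core $V_p$ of the neck at each node $p$;
* a curve $V_R$ for each bounded region $R$ on which $F>0$.

Curves in the same group are disjoint. The curve $V_R$ is the real oval $R\cap\{F=\pm\eta\}$, transported along a quarter circle to $-i\eta$. Outside the necks it runs along the real diameters.

Near a node choose real coordinates with $F=xy$. Parametrize $xy=t$, for $-\pi\le\arg t\le0$, by
$$x=\sqrt t\,e^{s+i\theta},\qquad y=\sqrt t\,e^{-s-i\theta}.$$
Rescale $s$ so that the neck is $|s|\le1$. The coordinates $(s,\theta)$ are positively oriented, and $V_p=\{s=0\}$.

The four real branches of $xy=\pm\eta$, one in each *corner* at $p$, are the lines $\theta=k\pi/2$, $k\in\mathbb Z/4$. Corner $k$ has sign $(-1)^k$. Transport keeps $\arg x$ fixed at $s=1$ and $\arg y$ fixed at $s=-1$. So in $\Sigma$ these branches become
$$\ell_k:\quad\theta=\tfrac{k\pi}2+(-1)^k\tfrac{\pi s}4 .$$
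Define
$$m_k:\quad\theta=\tfrac{k\pi}2-(-1)^k\tfrac{\pi s}4 .$$
The segment $m_k$ meets $V_p\cup\bigcup_j\ell_j$ only at the point $V_p\cap\ell_k$. Its ends lie off the real diameters. Extend them through the open half-discs to $\partial\Sigma$, and call the result a *corner arc*.

A corner arc of a bounded region $R$ at $p$ meets the vanishing cycles only at the corresponding crossing of $V_p$ and $V_R$. If the region is unbounded, the arc meets only $V_p$, once. Since $m_k\cap m_{k+2}=\varnothing$, any family of corner arcs that uses only one sign at each node can be made disjoint.

**Lemma 3.1.** *Let $u,v$ be the two vanishing cycles crossing at a corner, with $u$ before $v$ in A'Campo's order. The resolution of this crossing that turns right from $v$ onto $u$ is disjoint from the corner arc.*

*Proof.* Draw $s$ horizontally and $\theta$ vertically.

For even $k$, the curve $u$ is vertical, $v=\ell_k$ has positive slope, and $m_k$ has negative slope. Arriving along $v$ from the lower left and turning right, we leave downwards.

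For odd $k$, the curve $v$ is vertical, $u=\ell_k$ has negative slope, and $m_k$ has positive slope. Arriving from below and turning right, we leave to the lower right.

In both cases this strand stays below $m_k$. By symmetry the other strand stays above it. ∎

### 3.2. Two forests

Suppose each node $p$ is given a sign $\varepsilon(p)$. Define a bipartite graph $H_+$ as follows. Its vertices are the positive bounded regions and the nodes with $\varepsilon(p)=+$. It has one edge for each corner of such a region at such a node. Define $H_-$ in the same way. Together the two graphs have $\mu$ vertices, one for each vanishing cycle.

The next lemma is a variant of Kauffman's Jordan trails [Ka].

**Lemma 3.2.** *The signs can be chosen so that $H_+$ and $H_-$ are forests, and each component contains a node $p$ having a corner of sign $\varepsilon(p)$ in an unbounded region.*

*Proof.* Smooth $P$ at each node $p$ so that the two corners of sign $\varepsilon(p)$ are joined by a channel. This gives disjoint intervals and circles. Choose $\varepsilon$ to minimize the number of circles.

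Suppose a circle remains. Every branch of $P$ reaches $\partial D$, so at some node the circle faces a different component of the smoothing. Changing the sign there merges the two components and lowers the number of circles. Hence there are no circles.

A cycle in $H_\pm$ would give a simple closed curve that misses the smoothing and passes through a channel. One wall of that channel would lie inside the curve, and so would belong to a circle.

Suppose a component of $H_\pm$ had no node as in the statement. Its regions and channels would form a complementary component of the smoothing that stays away from $\partial D$. Its boundary would consist of circles. ∎

Fix such signs, and root each component at a node as in the lemma. For a root $v$, let $a_v$ be the arc of its unbounded corner of sign $\varepsilon(v)$, choosing one if there are two. For any other vertex $v$, let $a_v$ be the arc of the corner joining $v$ to its parent. These $\mu$ arcs use only the sign $\varepsilon(p)$ at each node $p$, so we take them disjoint.

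Order the node cycles so that those with $\varepsilon=-$ come first. A'Campo's collection then lists the vertices of $H_-$, followed by those of $H_+$. Within either forest, two curves meet once if their vertices are adjacent and are disjoint otherwise. By exchanging disjoint curves, we make each tree a consecutive block.

### 3.3. Hurwitz moves along a tree

For a subtree $S$ of $H_\pm$, let $V_S$ be obtained from $\bigcup_{v\in S}V_v$ by resolving all crossings as in Lemma 3.1.

Suppose $S$ is the union of disjoint subtrees $S_1,S_2$ joined by an edge whose earlier end lies in $S_1$. Then $V_{S_1}$ and $V_{S_2}$ meet once. By induction $V_S$ is a simple closed curve, and
$$V_S\simeq\tau_{V_{S_1}}V_{S_2}\simeq\tau_{V_{S_2}}^{-1}V_{S_1}.\tag{3.1}$$
If $S$ is rooted, let $S(v)$ be the subtree consisting of $v$ and its descendants.

**Lemma 3.3.** *Let $S$ be a rooted subtree. The curves $V_v$, $v\in S$, in A'Campo's order, are Hurwitz equivalent to the curves $V_{S(v)}$, $v\in S$, in some order.*

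*Proof.* Induct on $|S|$. Let $r$ be the root and $v$ a child of $r$. Put $S'=S(v)$ and $S''=S\setminus S'$.

The only intersecting pair with one curve from each part is $V_v,V_r$. So exchanges of disjoint curves turn the list into two blocks, $S'$ and $S''$, ordered as $v$ and $r$ were. Apply the induction hypothesis to each block.

Now the only intersecting pair with one curve from each block is $V_{S'},V_{S''}$. Further exchanges make these two curves adjacent without changing their relative order. By (3.1), one of the Hurwitz moves
$$(V_{S'},V_{S''})\mapsto(V_S,V_{S'}),\qquad (V_{S''},V_{S'})\mapsto(V_{S'},V_S)$$
applies. It replaces $V_{S''}$ by $V_S=V_{S(r)}$ and keeps all other curves. ∎

Apply the lemma to every component $S$. We obtain a distinguished collection consisting of the curves $W_v=V_{S(v)}$.

Consider an arc $a_w$ with $w$ not a root. If $S(v)$ contains both $w$ and its parent, then $W_v$ misses $a_w$ by Lemma 3.1. If $S(v)$ contains neither, $W_v$ also misses $a_w$. If $S(v)$ contains exactly one of them, then $w=v$, and $W_v$ meets $a_w$ once.

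If $w$ is a root, then $a_w$ meets only $V_w$, and $w\in S(v)$ only for $v=w$.

Thus $|a_w\cap W_v|=\delta_{vw}$, and Proposition 2.2(1) proves Theorem A. ∎

### 3.4. The paths must be changed

**Proposition 3.4.** *Take the divide of an ordinary sixfold point formed by six generic lines, three of which bound a small triangle inside the triangle bounded by the other three. Its A'Campo collection is not the variation of a strict exceptional collection.*

*Proof.* Suppose $V_i=\operatorname{Var}(K_i)$ with $(K_i)$ strict. Put $W_i=(\tau_{V_{i+1}}\cdots\tau_{V_\mu})^{-1}V_i$. By (2.1), $K_j\bullet W_i\equiv\delta_{ij}\pmod 2$. So modulo 2, $W_i$ is homologous to the chord joining the two copies of $K_i$ in the disc obtained by cutting along the arcs. The mod 2 intersection graph of the $W_i$ is therefore the crossing graph of a family of chords.

Apply the product of the twists of the positive group to all $W_i$. The positive and node curves become A'Campo's curves again. The curve of a negative region $R$ becomes $V_R+\sum_{p\in\overline R}V_p$ modulo 2. In a line arrangement, two bounded regions of opposite signs share either zero or two nodes. So the mod 2 intersection graph of the $W_i$ is that of A'Campo's collection.

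The three vertices of the small triangle give three disjoint chords, all crossing the chord of the triangle. One of the three must separate the other two. But the bounded region across each side of the triangle gives a chord that crosses the two chords of that side and misses the third. This is a contradiction. ∎

## 4. Clean arcs give vanishing cycles

In this section we prove (a)⇒(b) and (a)⇒(d) of Theorem B, and Theorem C(3).

Suppose first that $g\ge5$ and that $f$ is not of type $A_n$ or $D_n$. Then (a)⇒(b) is the "if" part of [BCCJP, Theorem 5.1]. Briefly, the curve $c$ of Lemma 2.1(2) is nonseparating. Since $\varphi$ preserves relative winding numbers and $\varphi(a)\simeq\tau_c(a)$, the winding number of $c$ is zero. So [PS, Theorem B] applies.

All other singularities are of hereditary type. Indeed, if $f$ has multiplicity $m$ and $b\le m$ branches, then
$$g=\delta-b+1\ge\tfrac12(m-1)(m-2).$$
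So $g\le4$ gives $m\le4$ and $\mu=2g+b-1\le11$. By Arnold's classification [AGV], $f$ is then simple, of type $T_{2,q,r}$, or of type $Z_{11}$. The last has two branches and genus 5.

It remains to prove the following.

**Proposition 4.1.** *Let $f$ be of hereditary type. The variation of a clean arc belongs to a distinguished collection. The variations of a strict exceptional collection form a distinguished collection.*

### 4.1. Results used

We work over $\mathbb C$ in the Fukaya category $\mathcal F$ of a framed, completed Liouville surface containing $\Sigma$, as in [S1]. Its objects are exact graded simple closed curves with the nontrivial spin structure. Every nonseparating curve of winding number zero is isotopic to such an object.

Fix a distinguished collection $(V_1,\dots,V_\mu)$. Let $\mathcal A\subset\mathcal F$ be its directed subcategory, in a strictly unital model, and let $\rho:D\mathcal A\to D\mathcal F$ be the induced functor. We use four known results.

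* **(F1)** The object $T_cL=\operatorname{Cone}(\hom(c,L)\otimes c\to L)$ is isomorphic to $\tau_cL$ [S1, Corollary 17.17].
* **(F2)** For non-isotopic curves, $\dim HF^*(c,d)=i(c,d)$ (see [dSRS]).
* **(F3)** If $f$ is simple, then $D\mathcal A\simeq D^b(\mathbb CQ)$ for a Dynkin quiver $Q$, because the $V_i$ can be chosen to intersect according to the Dynkin tree. If $f$ is of type $T_{2,q,r}$, then $D\mathcal A\simeq D^b\operatorname{Coh}(\mathbb P^1_{2,q,r})$. This is Keating's theorem [Ke, §7] for $f+z^2$, combined with the invariance of $\mathcal A$ under adding a square [S2, §6].
* **(F4)** In these categories every exceptional object belongs to an exceptional sequence of length $\mu$. Any two such sequences are related by mutations and shifts. This is due to Crawley-Boevey [CB] and Meltzer [M]; see [BWY, §2] for the derived formulation.

The next lemma belongs to Seidel's theory of twists and mutations [S1, §5]. We include the argument in the form we need.

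**Lemma 4.2.**

1. *For every object $L$ of $\mathcal F$ there is $M\in D\mathcal A$ with $\operatorname{Hom}^*(N,M)\cong\operatorname{Hom}^*(\rho N,L)$ for all $N\in D\mathcal A$, and with an exact triangle*
$$\rho M\to L\to T_{V_1}\cdots T_{V_\mu}L\to\rho M[1].$$
2. *If $(E_i)$ is obtained from $(V_i)$ by mutations and shifts in $D\mathcal A$, then $(\rho E_i)$ is isomorphic, up to shifts, to a distinguished collection.*

*Proof.* (1) The $\mathcal A$-module $V_i\mapsto\hom_{\mathcal F}(V_i,L)$ is represented by its reduced bar resolution. Since $\mathcal A$ is directed, this is the finite twisted complex
$$M=\bigoplus_{i_1<\dots<i_k}\hom(V_{i_k},L)\otimes\hom(V_{i_{k-1}},V_{i_k})\otimes\dots\otimes\hom(V_{i_1},V_{i_2})\otimes V_{i_1}[k-1].$$
Expanding the iterated cone $T_{V_1}\cdots T_{V_\mu}L$ gives exactly the cone of the evaluation map $\rho M\to L$.

(2) Initially $\rho$ is bijective on $\operatorname{Hom}^*(E_i,E_j)$ for $i<j$. Given this property, $\rho$ sends the mutation
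$$E'=\operatorname{Cone}\big(\operatorname{Hom}^*(E_i,E_{i+1})\otimes E_i\to E_{i+1}\big)$$
to $T_{\rho E_i}\rho E_{i+1}$. By (F1) this is a Hurwitz move.

The property persists after the mutation. For the pair $(E',E_i)$, use the long exact sequence of the cone and Poincaré duality in $\mathcal F$: they identify both morphism spaces with $\operatorname{Hom}^*(E_i,E_{i+1})^\vee[-1]$. For the other pairs, use the five lemma. Inverse mutations are treated dually. ∎

### 4.2. Proof of Proposition 4.1

Let $a_1,\dots,a_n$ be either one clean arc ($n=1$) or a strict exceptional collection ($n=\mu$). Put $c_j=\operatorname{Var}(a_j)$.

Attach a band to $\Sigma$ at the ends of each $a_j$, closing it up to a curve $\hat a_j$. Plumb an annulus across that band, with core $x_j$ disjoint from $\Sigma$ and meeting $\hat a_j$ once. Call the resulting surface $\Sigma^+$. Extend the Liouville structure over the new handles, and extend the framing so that all $\hat a_j$ and $x_j$ have winding number zero. Extend $\varphi$ by the identity.

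Work in the Fukaya category of $\Sigma^+$; the enlargement does not change $\mathcal A$. Let $M_j$ be the object that Lemma 4.2(1) assigns to $\hat a_j$.

*Step 1: $\rho M_j$ is a shift of $c_j$.* Drop the index $j$. By (F1) we have a triangle
$$\rho M\to\hat a\xrightarrow{\,u\,}\hat a'\to\rho M[1],$$
where $\hat a'$ is isotopic to $\varphi(\hat a)\simeq\tau_c\hat a$. Since $i(\hat a,\tau_c\hat a)=1$, the space $HF^*(\hat a,\hat a')$ is one-dimensional.

If $u=0$, then $\hat a$ is a summand of $\rho M$. This is impossible, because $\operatorname{Hom}^*(x,\rho M)=0$ while $HF^*(x,\hat a)\ne0$. So $u$ spans $HF^*(\hat a,\hat a')$, and
$$\rho M[1]\cong T_{\hat a}\hat a'\cong\tau_{\hat a}\hat a'.$$
This curve is isotopic to $\tau_{\hat a}\tau_c\hat a\simeq c$.

*Step 2: the $M_j$ form an exceptional sequence.* By Lemma 4.2(1), Step 1 and (F2),
$$\dim\operatorname{Hom}^*(M_j,M_k)=i(c_j,\hat a_k).$$
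This equals $1$ for $k=j$ and $0$ for $k<j$.

By (F3), (F4) and Lemma 4.2(2), each $c_j$ is therefore isomorphic, up to shift, to a member $d_j$ of one distinguished collection. When $n=\mu$, that collection is $(d_1,\dots,d_\mu)$.

*Step 3: $c_j$ is isotopic to $d_j$.* Drop the index again. For every integer $k$, the curve $\tau_c^k\hat a$ meets $x$ once, so it is isotopic to neither $c$ nor $d$. By (F2),
$$i(d,\tau_c^k\hat a)=i(c,\tau_c^k\hat a)=1 .$$
On the other hand, $i(d,\tau_c^k\hat a)\ge|k|\,i(c,d)-i(d,\hat a)$ by [FM, Proposition 3.4]. Hence $i(c,d)=0$. Since $HF^*(c,d)\ne0$, (F2) forces $c$ and $d$ to be isotopic in $\Sigma^+$. They are then isotopic in $\Sigma$, because $\pi_1\Sigma$ is a free factor of $\pi_1\Sigma^+$. ∎

## 5. The converse

The implication (b)⇒(a) is immediate, and (a)⇒(c) is Lemma 2.1(2). The next proposition gives (c)⇒(a).

It also gives (d)⇒(a). Indeed, $a\bullet\operatorname{Var}(a)$ is the Seifert self-pairing of $\operatorname{Var}(a)$, and this has absolute value 1 on members of a distinguished basis [AGV]. So the proposition completes the proof of Theorem B.

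**Proposition 5.1.** *If $a$ is essential and $\operatorname{Var}(a)$ is freely homotopic to a simple closed curve, then*
$$a\bullet\operatorname{Var}(a)=-1-i(a,\varphi(a)).$$

*Proof.* If $\Sigma$ is an annulus, every essential arc is clean. Otherwise give $\Sigma$ a hyperbolic metric with geodesic boundary. Take $a$ and $a'\simeq\varphi(a)$ to be geodesics from $p$ to $q$. As in Lemma 2.1(2), the two ends together contribute $-1$ to $a\bullet\operatorname{Var}(a)$. We show that each interior crossing also contributes $-1$.

The compactified universal cover is a closed disc. Call the lifts of $a$ and $a'$ *chords*. Distinct chords of the same type are disjoint, and chords of different types share at most one point.

A lift of $\operatorname{Var}(a)$ is a zigzag $\cdots s_{-1}s_0s_1\cdots$ of chords of alternating type, with vertices on the boundary circle. By Lemma 2.1(1), $s_{k-1}$ and $s_{k+1}$ lie on opposite sides of $s_k$. By induction, so do the two halves of the zigzag. In particular the zigzag is embedded. Each complementary region is bounded by two consecutive chords and an arc of the circle. Distinct zigzags have no common vertex.

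A crossing of $a$ and $a'$ lifts to a crossing $x$ of two distinct zigzags $Z$ and $Z'$. Since the loop is homotopic to a simple curve, the ends of $Z$ and $Z'$ are distinct and unlinked. So they cross an even number of times. Let $y$ be a crossing adjacent to $x$ along $Z'$. The subpath of $Z'$ from $x$ to $y$ lies in one complementary region of $Z$, bounded by two chords with common vertex $v$.

This subpath contains no whole chord. Such a chord would miss $Z$ and yet separate the points $x,y\in Z$. Nor does the subpath lie within one chord, because a chord of $Z'$ meets two consecutive chords of $Z$ at most once in total. So it contains exactly one vertex $v'$, and $v,x,v',y$ are the corners of a quadrilateral.

Suppose $v'=hv$ for a deck transformation $h$. Let $e$ and $e'$ be the other ends of the lifts of $a$ and $a'$ at $v$. Each chord at $hv$ crosses the chord of the other type at $v$. So the cyclic order on the circle is
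$$v,\ he',\ e,\ hv,\ e',\ he .$$
The points $v,e,e'$ divide the circle into three closed intervals, and $h$ moves each of them off itself. This is impossible, since $h$ has fixed points on the circle.

Hence one of $v,v'$ lies over $p$ and the other over $q$. Both boundary paths of the quadrilateral are then oriented from the lift of $p$ to the lift of $q$, as in a parallelogram with sides $a,a',a,a'$. So the tangent pair $(a,a')$ has the same orientation at $x$ as at $p$. There it is negative, because $a'$ leaves to the right of $a$. ∎

**Example 5.2.** Let $f=\pm(y^2-x^3)(x^2-y^3)$. It has genus 5 and is not of type $A_n$ or $D_n$. Obtain a divide by translating the cusps so that they cross in four real points, and then replacing each cusp by a small loop.

Let $R$ be the interior of one loop and $p$ its node. Choose the sign of $f$ so that $R$ is negative. The loop borders an unbounded region. So $V_R$ meets only $V_p$, and there is an arc $a_0$ that meets $V_R$ once and misses all other vanishing cycles.

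Put $a=\tau_{V_R}^{-1}a_0$ and $\psi=\tau_{V_R}\tau_{V_p}$. We can write $\varphi=\alpha\psi\beta$, where $\alpha$ and $\beta$ are products of the other twists and fix $a$. Hence $\operatorname{Var}(a)=\alpha(\psi(a)*\bar a)$.

Compute in the one-holed torus around $V_R\cup V_p$, after sliding the ends of the arc to a base point on its boundary. In standard generators $\xi,\zeta$, the twist $\tau_{V_R}$ fixes $\xi$ and sends $\zeta\mapsto\zeta\xi$. The twist $\tau_{V_p}$ fixes $\zeta$ and sends $\xi\mapsto\xi\zeta^{-1}$. Then $a_0=\zeta$, $a=\zeta\xi^{-1}$, and
$$\psi(a)a^{-1}=\zeta\xi\zeta\xi\zeta^{-1},$$
which is conjugate to $\zeta\xi^2=\tau_{V_R}^2(\zeta)$.

So $\operatorname{Var}(a)$ is freely homotopic to the geometric vanishing cycle $\alpha\tau_{V_R}^2V_p$. But $|a\bullet\operatorname{Var}(a)|=3$, and therefore $i(a,\varphi(a))=2$.

## 6. A counterexample to the conjecture

We construct two topological exceptional collections that differ by exchanging two adjacent members whose twists do not commute.

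### 6.1. The model

Let $f=y^3+x^{13}$, so $\mu=24$. We use the standard model recalled in [BCCJP, §6].

The surface $\Sigma$ is a thickening of the complete bipartite graph with vertices $u_i$ ($i\in\mathbb Z/3$) and $w_j$ ($j\in\mathbb Z/13$). Its boundary runs past $\dots,u_i,w_j,u_{i+1},w_{j+1},\dots$. The monodromy shifts the graph two steps along this walk and tapers to the identity at $\partial\Sigma$.

Let $U_i$ be the disc around $u_i$. Its *$j$-th gap* is the boundary segment between the bands leading to $w_{j-1}$ and $w_j$. Let $d^i_{j,k}$ be the chord of $U_i$ from gap $j$ to gap $k$.

The image of this chord under $\varphi$ runs through $w_j$, crosses $U_{i+1}$, and returns through $w_k$. So $d^i_{j,k}$ is clean, and its variation is the 4-cycle $u_iw_ju_{i+1}w_k$. By Theorem B this is a geometric vanishing cycle.

Put $\chi(K,K')=-K\bullet\operatorname{Var}(K')$, which is bilinear. For disjoint arcsets, the exceptionality conditions read
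$$\chi(K_i,K_i)=1,\qquad \chi(K_i,K_j)=0\quad(i<j).$$
The chord $d^i_{j,k}$ separates the bands indexed by the cyclic interval $I=\{j,\dots,k-1\}$ from the others. Hence, for $i,i'\in\{0,1\}$,
$$\chi(d^i_{j,k},d^{i'}_{l,m})=\sigma_{ii'}\big(\mathbf 1_I(l)-\mathbf 1_I(m)\big),\tag{6.1}$$
where $\sigma_{01}=0$ and the other three $\sigma_{ii'}$ are signs.

### 6.2. Two exceptional collections

Define
$$A_1=d^0_{1,4},\quad A_2=d^0_{5,8},\quad A_3=d^0_{9,12},$$
$$B_1=d^1_{3,6},\quad B_2=d^1_{7,10},\quad B_3=d^1_{11,2},$$
and two sequences of nine arcs,
$$\mathcal P=(d^0_{2,3},d^0_{3,4},d^0_{6,7},d^0_{7,8},d^0_{10,11},d^0_{11,12},d^0_{13,1},d^0_{1,5},d^0_{5,9}),$$
$$\mathcal Q=(d^1_{3,4},d^1_{4,5},d^1_{7,8},d^1_{8,9},d^1_{11,12},d^1_{12,13},d^1_{13,1},d^1_{2,6},d^1_{6,10}).$$
No two of these 24 chords cross. So they, and any parallel copies, can be taken disjoint. By (6.1), $\chi(K,K')=0$ whenever $K$ precedes $K'$ in the list
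$$(\mathcal P,A_1,A_2,A_3,B_1,B_2,B_3,\mathcal Q).$$
Among the six middle arcs, the only nonzero off-diagonal values are
$$\chi(B_n,A_n)=-\sigma_{10},\qquad\chi(B_n,A_{n+1})=\sigma_{10}\qquad(n\in\mathbb Z/3).$$
Reverse the orientation of $B_2$, and orient $A_2$ and $A_3$ suitably. Then
$$\chi(B_1,A_2)=\chi(B_2,A_2)=\chi(B_2,A_3)=\chi(B_3,A_3)=-1,$$
$$\chi(B_1,A_1)+\chi(B_3,A_1)=0 .$$

Using parallel copies, form the disjoint arcsets
$$X=\{A_1\},\qquad Y=\{B_1,A_2,B_2,A_3,B_3\},$$
$$Z_1=\{B_1,A_2\},\quad Z_2=\{A_3,B_3\},\quad Z_3=\{B_2,A_3\},\quad Z_4=\{A_2,B_2\}.$$
Each has self-pairing $1$. We have $\chi(Y,B_n)=1$ and $\chi(Y,A_2)=\chi(Y,A_3)=-1$, so $\chi(Y,Z_k)=0$. The values above also give
$$\chi(X,Z_k)=0,\qquad\chi(Z_k,Z_l)=0\ \ (k<l),\qquad\chi(X,Y)=\chi(Y,X)=0 .$$

Put $\alpha_n=\operatorname{Var}(A_n)$ and $\beta_n=\operatorname{Var}(B_n)$. These six curves pass through twelve distinct vertices $w_j$. They meet in exactly six points. These points are the corners of a hexagon in $U_1$, with successive sides on $\alpha_1,\beta_1,\alpha_2,\beta_2,\alpha_3,\beta_3$.

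So $\operatorname{Var}(Y)$ and $\operatorname{Var}(Z_k)$ are smoothings of chains of vanishing cycles. Smoothing two curves $u,v$ that meet once gives $\tau_u^{\pm1}v$. By induction these variations are geometric vanishing cycles. Therefore
$$(\mathcal P,X,Y,Z_1,\dots,Z_4,\mathcal Q)\quad\text{and}\quad(\mathcal P,Y,X,Z_1,\dots,Z_4,\mathcal Q)\tag{6.2}$$
are both topological exceptional collections.

### 6.3. They are not both distinguished

The curves $\alpha_1$ and $\gamma=\operatorname{Var}(Y)$ meet in two points, one on $\beta_1$ and one on $\beta_3$. Suppose they bound a bigon.

The corners of the hexagon divide each of the six curves into a short arc, which is a side of the hexagon, and a long arc. The side of the bigon on $\gamma$ uses exactly one of these two arcs from each of $\beta_1,\alpha_2,\beta_2,\alpha_3,\beta_3$.

Each long arc runs once through a band that none of the other five curves enters. The boundary of a bigon is null-homologous, so it uses no long arc. Thus $\gamma$ runs along five consecutive sides of the hexagon. Since the smoothing respects orientations, $\beta_1$ and $\beta_2$ then run in the same direction around the hexagon. They did so for the original orientations, but we reversed $B_2$ and not $B_1$. This is a contradiction.

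By the bigon criterion, $i(\alpha_1,\gamma)=2$. So $\tau_{\alpha_1}$ and $\tau_\gamma$ do not commute [FM, Chapter 3]. The products of twists associated with the two collections in (6.2) are therefore different, and at most one of them equals $\varphi$. The variations of at least one of the two ordered collections are not distinguished for any Morsification. This proves Theorem C(1). ∎
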